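\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Typical $q$-numbers]{Typical $q$-numbers:\\ the size of their coefficients and the location of their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Ovsienko proved that the $N$th coefficient of the $q$-deformed real number $[x]_q$, where $1<x<2$, is largest in absolute value at the golden ratio $\varphi$, and they asked what happens for a typical $x$. We prove that for almost every $x$ the largest of the first $N$ coefficients has size $\varphi^{2N}\exp(-(c+o(1))N/\log^2N)$, where $c=16\pi^2\log^2\varphi/\sqrt5$. We also find the growth of the $L^p$-norms of the coefficients. For almost all fractions with denominator $s$, we locate the smallest pole of the $q$-rational and show that the moduli of its poles in the unit disk have product $s^{-1/6+o(1)}$. The same argument shows that the Mahler measure of the Jones polynomial of almost every two-bridge link is its determinant raised to the power $1/6+o(1)$.
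\end{abstract}

\maketitle

\section{Introduction}

Morier-Genoud and Ovsienko \cite{MO1,MO2} attach to a real number $x$ a series $[x]_q$ with integer coefficients. On rational numbers it is determined by
\[
[0]_q=0,\qquad [x+1]_q=q[x]_q+1,\qquad \left[-\frac1x\right]_q=-\frac1{q[x]_q},
\]
and on irrational numbers by a coefficientwise limit. For $x\in(1,2)$ we write
\[
[x]_q=\sum_{N\ge0}\varkappa_N(x)\,q^N
\]
and denote the radius of convergence by $R_x$. For the golden ratio $\varphi$ one has $R_\varphi=\frac{3-\sqrt5}2=\varphi^{-2}\approx0.38$, and $|\varkappa_N(\varphi)|$ has order $\varphi^{2N}N^{-3/2}$; see \cite{Ped}.

Previous work concerns mainly the extreme cases.
\begin{enumerate}
\item The inequality $R_x\ge R_\varphi$, a $q$-analogue of Hurwitz's theorem, was conjectured in \cite{LMOV}. It was proved for rational $x$ in \cite{EGMS}. Etingof and Ovsienko \cite{EO} proved it in general, in the stronger form $|\varkappa_N(x)|\le|\varkappa_N(\varphi)|$.
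\item Equality $R_x=R_\varphi$ holds for uncountably many $x$ \cite{Eti,EO}.
\item At the other end, the rationals with $R_x=1$ are studied in \cite{EVW}.
\end{enumerate}
The behavior of a typical $x$ is raised as a problem in the Appendix of \cite{EO}, where two experiments are reported. Over the fractions with denominator at most $500$, the mean of $R_x$ is about $0.77$, and $10^4$ coefficients of $[\pi]_q$ suggest a radius of about $0.57$.

We determine the typical behavior, with exact constants. Put
\[
b=\frac{4\pi^2}{\sqrt5},\qquad\qquad c=4b\log^2\varphi\approx16.35 .
\]
Our main result describes the size of the function $\varkappa_N$ almost everywhere and in the mean.

\begin{theorem}\label{MainThm}
As $N\to\infty$, the following holds.

\textup{(i)} For Lebesgue almost every $x\in(1,2)$,
\[
\max_{n\le N}|\varkappa_n(x)|=\varphi^{2N}\exp\left(-(c+o(1))\frac N{\log^2N}\right).
\]

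\textup{(ii)} For every $0<p<\infty$,
\[
\left(\int_1^2|\varkappa_N(x)|^p\,dx\right)^{1/p}=\varphi^{2N}\exp\left(-(3+o(1))\Bigl(\frac{cN}{4p^2}\Bigr)^{1/3}\right).
\]
\end{theorem}

The leading factor in (i) shows that the set of $x$ with $R_x=1$, whose measure is asked for in \cite{EO}, is a null set. The second factor explains why experiments do not reveal the true radius. At $N=10^4$, the term $c/\log^2N$ alone increases the apparent radius by about $20\%$.

For rational $x$ the series $[x]_q$ is a rational function, and $R_x$ is the least modulus of a pole. Let $\cF_Q$ be the set of reduced fractions $x=r/s\in(1,2)$ with $s\le Q$. A statement holds for \emph{almost all fractions} if it holds for all but $o(|\cF_Q|)$ elements of $\cF_Q$ as $Q\to\infty$.

\begin{theorem}\label{PoleThm}
For almost all fractions $x=r/s$, the following holds.

\textup{(i)} The smallest pole of $[x]_q$ has modulus
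\[
R_x=R_\varphi\left(1+\frac{c+o(1)}{(\log\log s)^2}\right).
\]

\textup{(ii)} The product of the moduli of the poles of $[x]_q$ in the unit disk, counted with multiplicity, is $s^{-1/6+o(1)}$.
\end{theorem}

Thus the histogram of \cite{EO} eventually concentrates at $0.38$, but extremely slowly: the correction in (i) falls below $10\%$ only when $\log\log s\approx13$. Part (ii) rests on a $q$-analogue of the Khinchin--L\'evy theorem on the growth of denominators. It has a counterpart in knot theory. Recall that the Mahler measure of a polynomial is the geometric mean of its modulus on the unit circle; for Jones polynomials, see \cite{CK}.

\begin{corollary}\label{JonesCor}
As $Q\to\infty$, all but $o(Q^2)$ of the two-bridge links $\mathcal L$ with $\det\mathcal L\le Q$ have a Jones polynomial of Mahler measure $(\det\mathcal L)^{1/6+o(1)}$.
\end{corollary}

The upper bounds for the coefficients come from a sharp quantitative form of the $q$-Hurwitz theorem. It is valid for every $x=[1;a_1,a_2,\ldots]$. Finite continued fractions $[a_0;a_1,\ldots,a_n]$ are always taken with $n$ even.

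\begin{theorem}\label{StabThm}
There is an absolute constant $C$ with the following property. If there are no $\ell$ consecutive $1$'s among the partial quotients $a_i$ with $1\le i\le N$, then
\[
|\varkappa_N(x)|\le C\varphi^{2N}\exp\left(-\frac{bN}{(\ell+C)^2}\right).
\]
The constant $b$ cannot be increased.
\end{theorem}

The mechanism is the following. A string of $m$ partial quotients equal to $1$ creates a pole near $-R_\varphi e^{b/m^2}$. The main difficulty is that a typical number has many such strings, whose poles nearly coincide and could cancel each other. We exclude this by a winding number argument, which requires no separation of the poles. The scales $N/\log^2N$ and $N^{1/3}$ are familiar from random motion among traps on a line \cite{DV,Szn}. We follow that analogy but use no result from it.

The exponent $1/6$ has a different origin. It is the integral over the unit circle of a Lyapunov exponent, which equals a ratio of areas of hyperbolic triangles. Formulas of this type are due to Kontsevich \cite{Kon}; for triangle groups and hypergeometric equations, see \cite{BM,EKMZ}. Roots of link polynomials were related to Lyapunov exponents of the Burau representation in \cite{DT}, for a different random model.

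The lower bound in Theorem~\ref{MainThm}(i) is proved for the running maximum, and not for each coefficient separately. We do not determine $R_\pi$, and we do not decide whether some irrational $x$ has $R_x=1$.

In Section~\ref{NormSec} we put $q$-deformed continued fractions in a normal form. Section~\ref{RunSec} contains the deterministic estimates, including Theorem~\ref{StabThm}. In Section~\ref{ProofSec} we deduce Theorems~\ref{MainThm} and~\ref{PoleThm}(i). Theorem~\ref{PoleThm}(ii) and Corollary~\ref{JonesCor} are proved in Section~\ref{CircleSec}.

\section{A normal form for \texorpdfstring{$q$}{q}-deformed continued fractions}\label{NormSec}

Throughout, $t=q+q^{-1}$, and matrices act by fractional-linear transformations. The generators $x\mapsto x+1$ and $x\mapsto-1/x$ of $\PSL(2,\Z)$, and the element $T'\colon x\mapsto x/(x+1)$, are deformed to
\[
T_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
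S_q=\begin{pmatrix}0&-1\\q&0\end{pmatrix},\qquad
T'_q=q^{-1}T_qS_qT_q=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
\]
We use the following facts from \cite{MO1,MO2}. For $x=r/s\ge1$ one has $[x]_q=\cR_x/\cS_x$, where $\cR_x,\cS_x$ are coprime polynomials with nonnegative integer coefficients and
\[
\cS_x(0)=1,\qquad \cR_x(1)=r,\qquad \cS_x(1)=s.
\]
Their degrees are at most the sum of the partial quotients. If $x=\gamma(\infty)$ with $\gamma\in\PSL(2,\Z)$, then $(\cR_x,\cS_x)$ is the first column of the corresponding product $\gamma_q$ of the matrices $T_q^{\pm1},S_q$, up to a factor $\pm q^j$. For irrational $x$, the series $[x]_q$ is the coefficientwise limit of the deformed convergents.

\subsection{Words}
Let $T(x)=x+1$ and $G(x)=1+1/x$. The \emph{word} of $x=[a_0;a_1,a_2,\ldots]>1$ is
\[
T^{a_0-1}G\,T^{a_1-1}G\,T^{a_2-1}G\cdots.
\]
For a rational number we complete it by $TTT\cdots$. A \emph{run} is a maximal string of letters $G$. A run of length $m$ corresponds to $m-1$ consecutive partial quotients $a_i=1$ with $i\ge1$.

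Following Jouteur \cite{Jou}, we deform $x\mapsto1/x$ and $G$ to
\[
I_q=\begin{pmatrix}q-1&1\\q&1-q\end{pmatrix},\qquad\qquad
G_q=T_qI_q=\begin{pmatrix}q^2&1\\q&1-q\end{pmatrix}.
\]
For a finite word $W$ in $T$ and $G$, let $W_q$ be the corresponding product, and define the rational function
\[
F_W(q)=W_q\Bigl(\frac1{1-q}\Bigr).
\]
Since $T_q$ fixes $1/(1-q)$, we have $F_{WT}=F_W$. Also $F_{TW}=1+qF_W$.

\begin{lemma}\label{WordLem}
If $W$ consists of the first $N$ letters of the word of $x$, then $[x]_q\equiv F_W\pmod{q^{N+1}}$. If $x$ is rational, with word $WTTT\cdots$, then $[x]_q=F_W$.
\end{lemma}

\begin{proof}
One checks that $I_qT_qI_q=(1-q+q^2)T'_q$. Hence, for even $n$, the word $U=T^{a_0-1}G\cdots G\,T^{a_n-1}$ acts as the deformation of an element of $\PSL(2,\Z)$. It follows that $U_q(1)=[x_n]_q$, where $x_n=[a_0;\ldots,a_n]$. As $G_q(1/(1-q))=1$, this proves the second claim. Both $T_q$ and $G_q$ preserve $1+q\Z[[q]]$ and raise the order of a difference by one. Letting $n\to\infty$ when $x$ is irrational, we obtain the first claim.
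\end{proof}

\subsection{Two self-maps of the disk}
For $|q|<1$, let $\sigma=\sqrt{1-q+q^2}$ with $\sigma(0)=1$, and put
\[
\alpha_\pm=q-1\pm\sigma,\qquad\beta_\pm=q+1\pm\sigma,\qquad\nu=-\frac{9q}{\beta_+^2}.
\]
Then $\alpha_+\alpha_-=-q$ and $\beta_+\beta_-=3q$. In particular $\beta_+$ has no zeros, and $\nu$ is holomorphic.

\begin{lemma}\label{NormLem}
Let $0<|q|<1$. In the coordinate
\[
w=\frac{3\alpha_+}{\beta_+}\cdot\frac{\alpha_-X+1}{\alpha_+X+1},
\]
the maps $X\mapsto T_q(X)$ and $X\mapsto G_q(X)$ become
\begin{equation}\label{NormEq}
T(w)=\nu\,\frac{1-w}{3+w},\qquad\qquad G(w)=\nu\,\frac{1+w}{3-w}.
\end{equation}
\end{lemma}

\begin{proof}
The rows $e_\pm=(\alpha_\pm,1)$ satisfy
\[
e_\pm I_q=\pm\sigma e_\pm,\qquad\qquad 2e_\pm T_q=\beta_\pm e_\pm+\alpha_\pm e_\mp .
\]
So $I_q$ changes the sign of $u=(\alpha_-X+1)/(\alpha_+X+1)$, and $T_q$ sends $u$ to $(\alpha_-+\beta_-u)/(\beta_++\alpha_+u)$. Now substitute $u=\beta_+w/(3\alpha_+)$.
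\end{proof}

\begin{lemma}\label{AwayLem}
The functions $F_W$ are holomorphic and locally bounded, uniformly in $W$, on an open set containing $\{|q|\le R_\varphi\}\setminus\{-R_\varphi\}$.
\end{lemma}

\begin{proof}
By the parallelogram law,
\[
|\nu|+\frac9{|\nu|}=\frac{|\beta_-|^2+|\beta_+|^2}{|q|}=2\bigl(|t+2|+|t-1|\bigr).
\]
For $q=R_\varphi e^{i\theta}$ we have $t=3\cos\theta-i\sqrt5\sin\theta$, whence
\[
|t+2|=3+2\cos\theta,\qquad|t-1|^2=(2-2\cos\theta)^2+2(1+\cos\theta).
\]
Thus $|\nu|+9/|\nu|>10$ on this circle, except at $q=-R_\varphi$, where $\nu=1$. By continuity and the maximum principle, the component $\mathcal U$ of $\{|\nu|<1\}$ containing $0$ contains the set in the statement.

For $q\in\mathcal U\setminus\{0\}$, both maps \eqref{NormEq} send the closed unit disk into its interior. The point $X=\infty$ has coordinate $w_\infty=3\alpha_-/\beta_+$. It is fixed by $T$, so $|w_\infty|\ne1$. As $w_\infty=-3$ at $q=0$, we get $|w_\infty|>1$ on $\mathcal U$. The other fixed point $X=1/(1-q)$ has coordinate $-\nu/w_\infty$, which lies in the unit disk. Hence the coordinate of $F_W(q)$ lies in the unit disk too. This gives the bound on $\mathcal U\setminus\{0\}$. Since $F_W$ is regular at $0$, the maximum principle gives it near $0$.
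\end{proof}

This recovers the inequality $R_x\ge R_\varphi$ of \cite{EO}. The condition $|t+2|+|t-1|>5$ is a form of the classical ping-pong criterion for two elliptic transformations; compare \cite{GMM,EGMS}.

\section{Long runs and the poles they create}\label{RunSec}

\subsection{A neighborhood of \texorpdfstring{$-R_\varphi$}{the extremal point}}
Write
\[
q=-R_\varphi e^z,\qquad|z|\le\delta,
\]
where $\delta$ is a small absolute constant. In this section words act in the coordinate $y=(1+w)/(1-w)$. At $z=0$, formulas \eqref{NormEq} read
\[
G(y)=y+1,\qquad\qquad T(y)=1+\frac1y .
\]
The two letters have exchanged roles; this is Dyer's outer automorphism of $\mathrm{PGL}(2,\Z)$ \cite{Dye}. At $z=0$, the points $X=1/(1-q)$ and $X=\infty$ have coordinates $y=\varphi$ and $y=-1/\varphi$. Put
\[
D=\{|y-2|\le\tfrac32\},\qquad D'=\{|y-2|\le\tfrac54\},\qquad E=\{|y|\ge10\}\cup\{\infty\}.
\]
For small $\delta$, the coordinate $y_0$ of $1/(1-q)$ lies in $D$, the function $X$ is bounded on $D$, and $T(E)\subset D'$.

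Let $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)+O(z)$ be the matrix of $G$ with determinant $1$, and write $\operatorname{tr}A=2\cos\psi$ with $\psi$ small. Since $(\operatorname{tr}G_q)^2/\det G_q=1-t$, we have $4\sin^2\psi=t+3=\sqrt5z+O(z^2)$. Therefore
\begin{equation}\label{PsiEq}
\psi^2=\frac{\pi^2z}b\,(1+O(z)).
\end{equation}
Put $c_m=\cos m\psi$ and $s_m=\sin m\psi/\sin\psi$. These are holomorphic in $z$, and $A^m=c_m+s_m(A-\cos\psi)$. So for $y\in D$,
\begin{equation}\label{PowEq}
A^m\binom y1=c_m\binom y1+s_m\binom{1+O(z)}{O(z)}.
\end{equation}

\begin{lemma}\label{ResLem}
There are absolute constants $\delta,C_0>0$ with the following property. If $|z|\le\delta$, $m\ge0$ and $TG^m(D)\not\subset D'$, then $m\ge1$ and $\Re z>b/(m+C_0)^2$. Moreover,
\[
\Bigl|z-\frac b{m^2}\Bigr|\le\frac{C_0}{m^3}\qquad\text{or}\qquad\Re z\ge\frac{3b}{m^2}.
\]
\end{lemma}

\begin{proof}
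If $|s_m|\ge100|c_m|$, then $G^m(D)\subset E$ by \eqref{PowEq}, and so $TG^m(D)\subset D'$. Suppose that $|s_m|<100|c_m|$ and that $m\ge m_0$, where $m_0>200$ is a large constant. Then $z\ne0$ and $|\tan m\psi|<100|\sin\psi|$. Hence $|m\psi-j\pi|\le200|\psi|$ for an integer $j$, which cannot be zero. By \eqref{PsiEq},
\[
z=\frac{bj^2}{m^2}\bigl(1+O(1/m)+O(z)\bigr).
\]
The cases $|j|=1$ and $|j|\ge2$ give the two alternatives. Each implies the lower bound for $\Re z$ if $m_0$ and $C_0$ are large.

At $z=0$, the map $TG^m(y)=1+1/(y+m)$ sends $D$ into $\{|y-2|\le1\}$. By continuity, $TG^m(D)\subset D'$ for all $m<m_0$ once $\delta$ is small enough.
\end{proof}

\subsection{The upper bound}
We enlarge $C_0$ so that the part of the disk $|q|\le R_\varphi\exp(b/C_0^2)$ outside $\{|z|<\delta\}$ lies in the open set of Lemma~\ref{AwayLem}.

\begin{proposition}\label{UpProp}
If all runs of $W$ have length at most $\ell$, then $F_W$ is holomorphic and bounded by an absolute constant on the disk $|q|\le R_\varphi\exp\bigl(b/(\ell+C_0)^2\bigr)$.
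\end{proposition}

\begin{proof}
Only the points with $|z|\le\delta$ need attention. The word $TW$ is a product of blocks $TG^m$ with $m\le\ell$, and each of them maps $D$ into $D'$ by Lemma~\ref{ResLem}. So $TW(y_0)\in D$, and $F_{TW}=1+qF_W$ is bounded.
\end{proof}

\subsection{The lower bound}
The next statement is the main step of the paper. It says that the poles created by sparse long runs cannot cancel in the coefficients.

\begin{proposition}\label{LowProp}
For every $0<\varepsilon<1/100$ there is a constant $C_\varepsilon$ with the following property. Let $L\ge C_\varepsilon$, and call a run \emph{long} if its length exceeds $L$. Let $W$ be a word with exactly $K$ long runs, such that
\begin{itemize}
\item no run is longer than $3L/2$;
\item between any two long runs there are at least $20\log(KL)$ letters $T$;
\item some run of length at least $(1+3\varepsilon)L$ is preceded by at most $n$ letters.
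\end{itemize}
Then $F_W=\sum f_iq^i$ has a pole of modulus at most $R_\varphi e^{b/L^2}$, and
\[
\max_{N-K<i\le N}|f_i|\ge\varphi^{2N}e^{-bN/L^2}\qquad\text{whenever}\quad N\ge C_\varepsilon L^2\bigl(n+K\log(KL)\bigr).
\]
\end{proposition}

\begin{proof}
Constants in this proof depend only on $\varepsilon$, and $L$ is large. Replacing $W$ by $TWT$ only shifts the coefficients by one place. So we may assume that
\[
W=B_0G^{m_1}B_1\cdots G^{m_K}B_K,
\]
where the long runs are displayed and each $B_i$ begins and ends with $T$. Put $F=F_W$, $r_0=b/(L+C_0)^2$, and
\[
\cB(r)=\{z:\ -r_0\le\Re z\le r,\ |\Im z|\le r_0\}.
\]
By Lemma~\ref{ResLem}, the blocks $TG^m$ with $m\le L$ map $D$ into $D'$ when $\Re z\le r_0$. The long blocks do so as well if, in addition, $z\notin\cB(r_0)$, because $3b/m_i^2>r_0$. As in Proposition~\ref{UpProp}, we conclude that $F=O(1)$ on the part of the disk $|q|\le R_\varphi e^{r_0}$ outside $\cB(r_0)$.

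\smallskip\noindent\textit{Step 1: decoupling the long runs.}
Let $z\in\cB(r_0)$. We include in $B_0$ the final change of coordinate from $y$ back to $X$. For $i<K$ the map $B_i$ is bounded on $E$, so
\[
B_i(y)=u_i+\frac{\gamma_i}{y-p_i},\qquad|p_i|<10,
\]
with $u_i,\gamma_i,p_i$ holomorphic in $z$ and bounded. For $1\le i<K$ we have $u_i\in D'$. A holomorphic map $D\to D'$ contracts the hyperbolic metric of $D$ by the factor $5/6$. Hence
\begin{equation}\label{GamEq}
|\gamma_i|\le20\,|B_i(10)-B_i(\infty)|=O\bigl((KL)^{-3}\bigr),\qquad1\le i<K.
\end{equation}

Put $v_K=u_K=B_K(y_0)\in D'$ and $v_{i-1}=B_{i-1}G^{m_i}(v_i)$, so that $v_0=F$. Define
\[
\Delta_i(y)=(1,\,-p_{i-1})\,A^{m_i}\binom y1 .
\]
On $\cB(r_0)$ we have $c_{m_i}=O(1)$, $s_{m_i}=O(L)$ and $z=O(L^{-2})$. So \eqref{PowEq} gives, for $y,y',v_i\in D$,
\begin{equation}\label{DelEq}
\Delta_i(y)=s_{m_i}+O(1),\quad\Delta_i(y)-\Delta_i(y')=O(|y-y'|),\quad v_{i-1}-u_{i-1}=O\Bigl(\frac{|\gamma_{i-1}|}{|\Delta_i(v_i)|}\Bigr).
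\end{equation}

We claim that there are points $z_i=b/m_i^2+O(L^{-3})$ such that, on $\cB((1-\varepsilon)r_0)$,
\begin{equation}\label{FacEq}
\Delta_i(u_i)=(z-z_i)\,g_i(z),\qquad g_i\text{ holomorphic},\quad|g_i|\ge L^3/C.
\end{equation}
Indeed, with $\zeta=m_i^2z/b$, formulas \eqref{PsiEq} and \eqref{DelEq} give
\[
\frac{\Delta_i(u_i)}{m_i}=\frac{\sin\pi\sqrt\zeta}{\pi\sqrt\zeta}+O(1/L)\qquad\text{on }\cB(r_0).
\]
Here $|\Re\zeta|,|\Im\zeta|\le9/4$, and in this square the main term has only the simple zero $\zeta=1$. If $b/m_i^2\le(1-\varepsilon/2)r_0$, then Rouch\'e's theorem gives exactly one zero $z_i\in\cB(r_0)$, and it has $\zeta=1+O(1/L)$. The bound for $g_i$ holds on $\partial\cB(r_0)$, and therefore inside. Otherwise take $z_i=b/m_i^2$, and note that $|\Delta_i(u_i)|\ge L/C$ on $\cB((1-\varepsilon)r_0)$. This proves the claim.

Call $z\in\cB((1-\varepsilon)r_0)$ \emph{good} if $|z-z_i|\ge\eta:=1/(KL^3)$ for all $i$. At a good point, $|\Delta_i(u_i)|\ge1/(CK)$. Descending induction on $i$, using \eqref{GamEq} and \eqref{DelEq}, gives $v_i-u_i=O(K^{-2}L^{-3})$ for $i\ge1$. Thus at good points
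\begin{equation}\label{GoodEq}
v_i\in D,\qquad\Bigl|\frac{\Delta_i(v_i)}{\Delta_i(u_i)}-1\Bigr|<\frac12\quad(1\le i\le K),\qquad F=O(K).
\end{equation}

\smallskip\noindent\textit{Step 2: winding numbers.}
Choose
\[
r\in[(1-4\varepsilon)r_0,(1-3\varepsilon)r_0],\qquad r'\in[(1-2\varepsilon)r_0,(1-\varepsilon)r_0],
\]
both at distance at least $2\eta$ from every $\Re z_i$. This is possible since $4K\eta=4L^{-3}<\varepsilon r_0$. The contours $\partial\cB(r)$ and $\partial\cB(r')$ are then at distance at least $2\eta$ from every $z_i$, so they consist of good points.

Let $\left(\begin{smallmatrix}\mathsf a_j&\mathsf b_j\\\mathsf c_j&\mathsf d_j\end{smallmatrix}\right)$ be a matrix of $B_0G^{m_1}\cdots B_{j-1}G^{m_j}$, holomorphic in $z$ and of determinant $1$. It maps $v_j$ to $F$. Up to a holomorphic factor without zeros on $\cB(r_0)$,
\[
J_j:=\mathsf c_jv_j+\mathsf d_j\qquad\text{equals}\qquad\prod_{i\le j}\Delta_i(v_i).
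\]
By \eqref{FacEq} and \eqref{GoodEq}, the winding number of $J_j$ along either contour is the number of indices $i\le j$ with $z_i$ inside it.

The function $J_K$ is holomorphic, and its zeros are the poles of $F$. Hence $F$ has $k\le K$ poles in the disk $|q|\le\rho':=R_\varphi e^{r'}$, counted with multiplicity. In the coordinate $z$, each is within $\eta$ of some $z_i$. On the boundary of this disk, $F=O(K)$.

Now let $j$ be the index of the run in the third hypothesis. Since $(1+3\varepsilon)^{-2}<1-5\varepsilon$, the point $z_j$ is inside $\cB(r)$. So $F$ has a pole there, which proves the first assertion. Furthermore,
\[
\mathsf a_j-\mathsf c_jF=1/J_j
\]
has negative winding number along $\partial\cB(r)$. For any polynomial $P(q)$, the function $\mathsf a_j-\mathsf c_jP$ is holomorphic and cannot have negative winding number. Therefore $|\mathsf c_j(F-P)|\ge1/|J_j|$ at some point of the contour. The entries of our matrix are at most $e^{C(n+1)}L$, because $A^{m_j}=O(L)$. We obtain
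\begin{equation}\label{FarEq}
\max_{\partial\cB(r)}|F-P|\ge e^{-C(n+1)}L^{-2}\qquad\text{for every polynomial }P.
\end{equation}

\smallskip\noindent\textit{Step 3: small coefficients would give a polynomial approximation.}
Let $q_1,\ldots,q_k$ be the poles found above, and put $\Pi(q)=\prod(1-q/q_i)$. Let $P$ be the Taylor polynomial of $F$ of degree $N-k$, and let $\mu=\max_{N-K<i\le N}|f_i|$. The function $\Pi F$ is holomorphic and bounded by $C^K$ on $|q|\le\rho'$. The coefficient of $q^i$ in $\Pi\cdot(F-P)$ is
\begin{itemize}
\item zero for $i\le N-k$;
\item at most $C^K\mu$ in modulus for $N-k<i\le N$;
\item equal to that of $\Pi F$, hence at most $C^K\rho'^{-i}$ in modulus, for $i>N$.
\end{itemize}
Put $\rho=R_\varphi e^r$. Since $r'-r\ge\varepsilon r_0$, for $|q|\le\rho$ we get
\[
|\Pi\cdot(F-P)|\le C^KL^2\bigl(\mu\rho^N+e^{-\varepsilon r_0N}\bigr).
\]
On $\partial\cB(r)$ we have $|\Pi|\ge(\eta/C)^K$. Comparing with \eqref{FarEq} gives
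\[
1\le e^{C(n+K\log(KL))}\bigl(\mu\rho^N+e^{-\varepsilon r_0N}\bigr).
\]
If $C_\varepsilon$ is large, the first factor is at most $\frac12e^{\varepsilon r_0N}$. Hence $\mu\ge\rho^{-N}e^{-\varepsilon r_0N}\ge\varphi^{2N}e^{-bN/L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{StabThm}]
The first $N$ letters of the word of $x$ have runs of length at most $\ell$. The bound follows from Lemma~\ref{WordLem}, Proposition~\ref{UpProp} and Cauchy's inequality. For odd $m\to\infty$, the rational with word $G^mTTT\cdots$ has radius at most $R_\varphi\exp((b+o(1))/m^2)$, by Proposition~\ref{LowProp} with $K=1$. So $b$ is optimal.
\end{proof}

\section{Proof of the main theorem}\label{ProofSec}

\subsection{Runs in a typical continued fraction}
Let $\langle\mathbf a\rangle$ denote the denominator of $[1;a_1,\ldots,a_n]$, where $\mathbf a=(a_1,\ldots,a_n)$. We use two classical facts \cite{Khi}. The set of $x\in(1,2)$ whose expansion starts with $\mathbf a$ has measure comparable to $\langle\mathbf a\rangle^{-2}$. For a concatenation,
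\[
\langle\mathbf a\rangle\langle\mathbf a'\rangle\le\langle\mathbf a\mathbf a'\rangle\le2\langle\mathbf a\rangle\langle\mathbf a'\rangle .
\]
Consequently, given any initial partial quotients, the next $m$ are all $1$ with conditional probability comparable to $\varphi^{-2m}$. The next one exceeds $a$ with conditional probability $O(1/a)$.

Write $W_n=G\,T^{a_1-1}G\cdots T^{a_n-1}G$. Fix $0<\varepsilon<1/100$, and for a large integer $M$ put
\[
\Lambda=\frac{\log M}{2\log\varphi},\qquad L=\lfloor(1-4\varepsilon)\Lambda\rfloor,\qquad M'=\lfloor M^{1-\varepsilon/2}\rfloor.
\]
Note that $\varphi^{-2\Lambda}=1/M$ and $b/\Lambda^2=c/\log^2M$.

\begin{lemma}\label{TypLem}
Outside a set of $x$ of measure $O(M^{-\varepsilon/5})$, the following holds.
\begin{enumerate}
\item[(a)] $W_M$ has no run longer than $(1+\varepsilon)\Lambda$.
\item[(b)] $W_M$ has at most $M^{5\varepsilon}$ runs longer than $L$.
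\item[(c)] Any two of these runs are separated by at least $M^{1/3}$ letters $T$.
\item[(d)] $W_{M'}$ has at most $M^{1-\varepsilon/4}$ letters and has a run of length at least $(1+3\varepsilon)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) fails with probability $O(M^{-\varepsilon})$. The expected number of runs in (b) is $O(M^{4\varepsilon})$, so the same holds for (b). If (a) holds and (c) fails, then two disjoint strings of $L$ partial quotients $1$ start within $M^{1/2}$ places of each other. This has probability $O(M^{3/2}\varphi^{-4L})=O(M^{-1/2+8\varepsilon})$.

The expectation of $\sum_{i\le M'}\min(a_i,M)$ is $O(M'\log M)$. So the first part of (d) fails with probability $O(M^{-\varepsilon/4}\log M)$. Finally, cut $a_1,\ldots,a_{M'}$ into consecutive strings of length $\lceil(1+3\varepsilon)L\rceil\le(1-\varepsilon)\Lambda+1$. Each consists of $1$'s with conditional probability at least $M^{-1+\varepsilon}/C$. The probability that none does is at most $\exp(-M^{\varepsilon/2}/(C\log M))$.
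\end{proof}

\subsection{Growth of the coefficients}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
(i) By the Borel--Cantelli lemma, almost every $x$ satisfies (a)--(d) for all large powers $M$ of $2$. Let $M/2<N\le M$, and let $W$ consist of the first $N$ letters of the word of $x$. It is a prefix of $W_M$ and contains $W_{M'}$. We apply Proposition~\ref{UpProp} with $\ell=(1+\varepsilon)\Lambda$, and Proposition~\ref{LowProp} with $K\le M^{5\varepsilon}$ and $n=M^{1-\varepsilon/4}$. By Lemma~\ref{WordLem}, for large $N$,
\[
\exp\Bigl(-\frac{bN}{L^2}\Bigr)\le\varphi^{-2N}\max_{i\le N}|\varkappa_i(x)|\le C\exp\Bigl(-\frac{bN}{((1+\varepsilon)\Lambda+C_0)^2}\Bigr).
\]
Now let $\varepsilon\to0$ along a sequence.

(ii) The longest run among the first $N$ letters has length $\ell$ with probability $O(N\varphi^{-2\ell})$. By Proposition~\ref{UpProp},
\[
\varphi^{-2pN}\int_1^2|\varkappa_N|^p\,dx\le C_pN^2\exp\Bigl(-\min_{\ell>0}\Bigl(2\ell\log\varphi+\frac{pbN}{\ell^2}\Bigr)\Bigr).
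\]
The minimum is attained at $\ell_0=(pbN/\log\varphi)^{1/3}$ and equals $3(pcN/4)^{1/3}$.

For the reverse inequality, take $L=\lfloor\ell_0\rfloor$ and $m=\lceil(1+3\varepsilon)L\rceil$. Consider the numbers whose word starts with $G^mT$ and has no other run longer than $L$ among its first $N$ letters. Since $N\varphi^{-2L}\to0$, they form a set of measure at least $\varphi^{-2m}/C$. Proposition~\ref{LowProp} applies to them with $K=1$ and $n=0$, and gives $|\varkappa_N(x)|\ge\varphi^{2N}e^{-bN/L^2}$. Integrating and letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\subsection{The smallest pole of a \texorpdfstring{$q$}{q}-rational}

\begin{lemma}\label{TransLem}
Let $\mathcal A$ be a set of finite sequences of positive integers. The proportion of fractions in $\cF_Q$ whose partial quotients $a_1,a_2,\ldots$ start with a member of $\mathcal A$ is at most an absolute constant times the measure of the real $x\in(1,2)$ with this property.
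\end{lemma}

\begin{proof}
We may assume that no member of $\mathcal A$ is a prefix of another. There are $O(Y^2)$ sequences $\mathbf a'$ with $\langle\mathbf a'\rangle\le Y$. Hence $O(Q^2\langle\mathbf a\rangle^{-2})$ fractions of $\cF_Q$ start with $\mathbf a$. Sum over $\mathbf a\in\mathcal A$, and recall that $|\cF_Q|\sim3Q^2/\pi^2$.
\end{proof}

A fraction $[1;a_1,\ldots,a_n]\in\cF_Q$ has $n\le3\log Q$ for large $Q$, and $s\le\prod(a_i+1)$. Lemma~\ref{TransLem} therefore shows that almost all fractions satisfy
\begin{equation}\label{DigEq}
s\ge\sqrt Q,\qquad\max a_i\le\log^2Q,\qquad n\ge\frac{\log Q}{5\log\log Q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{PoleThm}(i)]
Take $M=\lceil3\log Q\rceil$. By \eqref{DigEq}, almost all fractions have $M'\le n\le M$. If $W_n$, in place of $W_M$, violates one of (a)--(d), then so does every real number whose expansion starts with $a_1,\ldots,a_n$. By Lemmas~\ref{TypLem} and~\ref{TransLem}, almost all fractions thus satisfy (a)--(d). Since $[x]_q=F_{W_n}$, Propositions~\ref{UpProp} and~\ref{LowProp} give
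\[
\frac b{((1+\varepsilon)\Lambda+C_0)^2}\le\log\frac{R_x}{R_\varphi}\le\frac b{L^2}.
\]
As $\log M\sim\log\log s$ and $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\section{The product of the poles}\label{CircleSec}

Put $V_x=(1-q)\cR_x-\cS_x$. We prove the following statement.

\begin{proposition}\label{MahProp}
Let $P_x$ denote either $\cS_x$ or $V_x$. For almost all fractions $x=r/s$,
\[
\frac1{2\pi}\int_{-\pi}^\pi\log|P_x(e^{i\theta})|\,d\theta=\Bigl(\frac16+o(1)\Bigr)\log s .
\]
\end{proposition}

Since $\cS_x(0)=1$, Theorem~\ref{PoleThm}(ii) follows by Jensen's formula. For Corollary~\ref{JonesCor}, recall from \cite{MO1} that the Jones polynomial of the two-bridge link of a fraction $x'>1$ is $q\cR_{x'}+(1-q)\cS_{x'}$. This holds up to a monomial factor and a substitution $q\mapsto-q^{\pm1}$, which do not affect the Mahler measure. If $x=2-1/x'$, this polynomial is $\pm q^jV_x$, and the determinant of the link is the denominator of $x$. So the corollary follows too.

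\subsection{An invariant Hermitian form}
Let $q=e^{i\theta}$, so that $t=2\cos\theta$. The form
\[
h(\cR,\cS)=|(1-q)\cR-\cS|^2-(t-1)|\cS|^2=(2-t)\bigl(|\cR|^2+|\cS|^2\bigr)-2\Re\bigl((1-q)\cR\overline\cS\bigr)
\]
is preserved by $T_q$, by the first expression, and by $S_q$, by the second. It is Squier's form \cite{Squ}; see also \cite[Section 7]{Eti}. Hence
\begin{equation}\label{HermEq}
|V_x|^2-(t-1)|\cS_x|^2=2-t .
\end{equation}
If $\pi/3<|\theta|\le\pi$, then $t<1$, and $P_x(e^{i\theta})$ is bounded independently of $x$.

\subsection{The growth of denominators on the remaining arc}

\begin{lemma}\label{LevyLem}
Fix $\theta$ with $0<|\theta|<\pi/3$, and put $\lambda=1-3|\theta|/\pi$. Then $|P_x(e^{i\theta})|=s^{\lambda+o(1)}$ for almost all fractions.
\end{lemma}

\begin{proof}
We may take $\theta>0$. The group $\Gamma=\PSL(2,\Z)$ acts through the matrices $\gamma_q$ on the disk $\{h>0\}$ of the projective line. This is the unit disk in the coordinate $\sqrt{t-1}\,\cS/((1-q)\cR-\cS)$, and we give it the metric of curvature $-1$. If $o$ is its center and $x=\gamma(\infty)$, then \eqref{HermEq} gives
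\begin{equation}\label{DistEq}
\cosh\tfrac12\dist(o,\gamma_qo)=\frac{|V_x|}{2\sin(\theta/2)}.
\end{equation}
The map $T_q$ is a rotation about $o$ through the angle $\theta$, and $S_q$ is a half-turn about a point $o'$. Formula \eqref{DistEq} with $x=0$ gives $\cosh\dist(o,o')=1/(2\sin(\theta/2))$. So there is a triangle with angle $\theta/2$ at $o$ and $\pi/2$ at $o'$, and its third angle is $\pi/3$.

Map the modular triangle with vertices $\infty,i,e^{\pi i/3}$ onto this triangle, conformally or anticonformally, sending $\infty$ to $o$ and $i$ to $o'$. The angles at the two finite vertices agree, so Schwarz reflection extends the map to a map $f$ from the upper half-plane to the disk. If the triangle is placed on the appropriate side of $oo'$, then $f\circ\gamma=\gamma_q\circ f$. (This is essentially the $q$-complex number of \cite[Section 9]{Eti}.) By the Schwarz lemma, $f$ is $1$-Lipschitz. The modulus $\mathcal J$ of its Jacobian is $\Gamma$-invariant and lies in $[0,1]$. Its mean over the modular surface is the ratio of the areas of the triangles:
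\[
\frac{\pi/6-\theta/2}{\pi/6}=\lambda.
\]

We use the ergodicity of the geodesic flow on the modular surface. By the ergodic theorems of Birkhoff and Kingman, and by Fubini's theorem, there are a constant $\lambda'$ and a point $\tau_0$ such that almost every geodesic ray $\tau(\rho)$ from $\tau_0$ satisfies
\begin{equation}\label{ErgEq}
\frac1\rho\int_0^\rho\mathcal J(\tau(u))\,du\to\lambda,\qquad\qquad\frac1\rho\dist\bigl(o,f(\tau(\rho))\bigr)\to\lambda'.
\end{equation}
To find $\lambda'$, consider $g=-\log(1-|f|^2)=\dist(o,f)+O(1)$. This function is $1$-Lipschitz, and its hyperbolic Laplacian is $\mathcal J$. Its mean $\bar g(\rho)$ over the circle of radius $\rho$ about $\tau_0$ therefore satisfies
\[
\bar g''+\coth\rho\cdot\bar g'=\bar{\mathcal J},\qquad|\bar g'|\le1,
\]
where $\bar{\mathcal J}$ is the corresponding mean of $\mathcal J$. Integrating gives $\bar g(\rho)=\int_0^\rho\bar{\mathcal J}+O(1)$. Bounded convergence in \eqref{ErgEq} now yields $\lambda'=\lambda$.

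It follows that, for every $\varepsilon>0$, the points $\tau$ of the ball of radius $\rho$ about $\tau_0$ with $|g(\tau)-\lambda\dist(\tau_0,\tau)|>\varepsilon\rho$ have area $o(e^\rho)$. Since $g$ is Lipschitz and $\Gamma$ is discrete, only $o(e^\rho)$ elements $\gamma$ with $\dist(\tau_0,\gamma\tau_0)\le\rho-1$ have
\[
|g(\gamma\tau_0)-\lambda\dist(\tau_0,\gamma\tau_0)|>2\varepsilon\rho .
\]
For $x\in\cF_Q$, choose $\gamma$ with $\gamma(\infty)=x$ and with entries $O(s)$. Then $\dist(\tau_0,\gamma\tau_0)=2\log s+O(1)$, while $g(\gamma\tau_0)=2\log|V_x|+O(1)$ by \eqref{DistEq}. Taking $\rho=2\log Q+O(1)$ proves the lemma for $V_x$. By \eqref{HermEq}, it holds for $\cS_x$ as well.
\end{proof}

Write $\log=\log^+-\log^-$, with both parts nonnegative. On the unit circle $|P_x|\le5s$. So Lemma~\ref{LevyLem}, Fubini's theorem and bounded convergence show that, for almost all fractions,
\begin{equation}\label{PlusEq}
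\frac1{2\pi\log s}\int_{-\pi}^\pi\log^+|P_x(e^{i\theta})|\,d\theta\ \longrightarrow\ \frac1{2\pi}\int_{-\pi/3}^{\pi/3}\Bigl(1-\frac{3|\theta|}\pi\Bigr)d\theta=\frac16 .
\end{equation}

\subsection{Small values}
It remains to show that $\log^-$ contributes nothing. Some argument is needed here: for the fractions of \cite{EVW}, the two parts of $\int\log|\cS_x|$ cancel exactly.

\begin{lemma}\label{SmallLem}
For almost all fractions, $\int_{-\pi}^\pi\log^-|P_x(e^{i\theta})|\,d\theta=O((\log\log Q)^6)$.
\end{lemma}

\begin{proof}
Let $k=2\lceil5\log\log Q\rceil$. Let $\cF'\subset\cF_Q$ consist of the fractions which satisfy \eqref{DigEq} and have $a_i\le k^2$ for $i<k$. By Lemma~\ref{TransLem}, almost all fractions lie in $\cF'$. Write such a fraction as
\[
x=U(y),\qquad U=T\,T'^{\,a_1}T^{a_2}\cdots T'^{\,a_{k-1}},\qquad y=[a_k;\ldots,a_n].
\]
There are at most $k^{2k}$ possible heads $U$. There are $O(Q^2\varphi^{-2k})$ possible tails, because $\langle a_k,\ldots,a_n\rangle=O(Q\varphi^{-k})$. On the unit circle,
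\[
|P_x|=\Bigl|e_U\binom{\cR_y}{\cS_y}\Bigr|,\qquad\text{where }e_U=(0,1)\,U_q\ \text{ or }\ e_U=(1-q,-1)\,U_q .
\]
The entries of $e_U$ are integer polynomials of degree at most $k^3+1$, and they are $O(2^{k^3})$ on the circle. At $q=1$ their ratio is $[a_{k-1};\ldots,a_1]$. So for $U\ne U'$ the determinant $\det(e_U,e_{U'})$ is a nonzero integer polynomial of degree at most $3k^3$.

Discard the points of the circle within distance $e^{-k^2}$ of $1$ or of a root of one of these determinants. Their measure is $O(k^{4k+3}e^{-k^2})=O(\varphi^{-2k})$. At any remaining point, all the determinants have modulus at least $e^{-3k^5}$. By \eqref{HermEq}, the vector $(\cR_y,\cS_y)$ has norm at least $e^{-k^2}/C$ there. Hence, by Cramer's rule, for each tail at most one head gives $|P_x|<e^{-k^6}$. At such a point, this inequality therefore holds for $O(Q^2\varphi^{-2k})$ fractions of $\cF'$.

Let $E_x$ be the set of $\theta$ with $|P_x(e^{i\theta})|<e^{-k^6}$. We have shown that the mean of its measure $|E_x|$ over $\cF'$ is $O(\varphi^{-2k})=O(\log^{-9}Q)$. So $|E_x|\le\log^{-8}Q$ for almost all fractions. Factoring a nonzero integer polynomial $P$ into linear factors shows that $\log^-|P|$ has $L^2$-norm $O(\deg P)$ on the circle. By \eqref{DigEq}, $\deg P_x=O(\log^3Q)$. The Cauchy--Schwarz inequality gives
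\[
\int_{-\pi}^\pi\log^-|P_x(e^{i\theta})|\,d\theta\le2\pi k^6+O\bigl(|E_x|^{1/2}\log^3Q\bigr)=O(k^6).\qedhere
\]
\end{proof}

Proposition~\ref{MahProp} follows from \eqref{PlusEq} and Lemma~\ref{SmallLem}.

\begin{thebibliography}{99}

\bibitem{BM} I.~Bouw, M.~M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. 172 (2010).

\bibitem{CK} A.~Champanerkar, I.~Kofman, \emph{On the Mahler measure of Jones polynomials under twisting}, Algebr. Geom. Topol. 5 (2005).

\bibitem{DV} M.~Donsker, S.~R.~S.~Varadhan, \emph{Asymptotics for the Wiener sausage}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{DT} N.~Dunfield, G.~Tiozzo, \emph{Roots of Alexander polynomials of random positive 3-braids}, arXiv:2402.06771.

\bibitem{Dye} J.~Dyer, \emph{Automorphism sequences of integer unimodular groups}, Illinois J. Math. 22 (1978).

\bibitem{EGMS} A.~Elzenaar, J.~Gong, G.~Martin, J.~Schillewaert, \emph{Bounding deformation spaces of Kleinian groups with two generators}, preprint (2024).

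\bibitem{EKMZ} A.~Eskin, M.~Kontsevich, M.~M\"oller, A.~Zorich, \emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, arXiv:1609.01170.

\bibitem{Eti} P.~Etingof, \emph{On $q$-real and $q$-complex numbers}, arXiv:2508.08440.

\bibitem{EO} P.~Etingof, V.~Ovsienko, \emph{Coefficients of $q$-real numbers: their combinatorial meaning and growth}, arXiv:2608.06761.

\bibitem{EVW} S.~Evans, A.~Veselov, B.~Winn, \emph{Quantum Kronecker fractions}, arXiv:2410.15666.

\bibitem{GMM} F.~Gehring, C.~Maclachlan, G.~Martin, \emph{On the discreteness of the free product of finite cyclic groups}, Mitt. Math. Sem. Giessen 228 (1996).

\bibitem{Jou} P.~Jouteur, \emph{Symmetries of the $q$-deformed real projective line}, preprint (2025).

\bibitem{Khi} A.~Ya.~Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Kon} M.~Kontsevich, \emph{Lyapunov exponents and Hodge theory}, in: The mathematical beauty of physics, World Scientific, 1997.

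\bibitem{LMOV} L.~Leclere, S.~Morier-Genoud, V.~Ovsienko, A.~Veselov, \emph{On radius of convergence of $q$-deformed real numbers}, arXiv:2102.00891.

\bibitem{MO1} S.~Morier-Genoud, V.~Ovsienko, \emph{$q$-deformed rationals and $q$-continued fractions}, Forum Math. Sigma 8 (2020).

\bibitem{MO2} S.~Morier-Genoud, V.~Ovsienko, \emph{On $q$-deformed real numbers}, arXiv:1908.04365.

\bibitem{Ped} E.~Pedon, \emph{Analytical properties of $q$-metallic numbers}, arXiv:2604.19898.

\bibitem{Squ} C.~Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984).

\bibitem{Szn} A.-S.~Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, 1998.

\end{thebibliography}

\end{document}
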